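\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{tw}{Theorem}
\newtheorem{lm}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{uw}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Uncountable groups of self-similarities]{Gaussian-Kronecker flows with uncountable groups of self-similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the groups of self-similarities of Gaussian-Kronecker flows, with no countability assumption. These groups can be uncountable, which answers questions of Fr\k{a}czek, Ku\l aga and Lema\'nczyk and of Ryzhikov. Their packing dimension takes every value in $[0,1]$, while their Hausdorff dimension is zero, as it is for every non-mixing ergodic flow. Additive $\Q$-independence, the only obstruction in the countable case, is shown to be insufficient in general. We also prove that the compact sets of scales shared by a single Gaussian-Kronecker flow form a complete $\mathbf\Sigma^1_2$ family.
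\end{abstract}

\maketitle

\section*{Introduction}

Let $\cT=(T_t)_{t\in\R}$ be an ergodic measure-preserving flow on a standard probability space. Its \emph{group of self-similarities} $I(\cT)$ consists of those $s\in\R^\ast$ for which $(T_{st})_{t\in\R}$ is isomorphic to $\cT$. Write $G=\R^\ast_+$. For a finite Borel measure $\sigma$ on $G$, let $\sigma_s$ be its image under $x\mapsto sx$, and put
\[
I(\sigma)=\{s\in G:\ \sigma_s\equiv\sigma\}.
\]

Let $\xi_t(x)=e^{2\pi itx}$. The measure $\sigma$ is \emph{Kronecker} if every Borel function of modulus one is the limit in $L^2(\sigma)$ of a sequence $\xi_{t_n}$ with $t_n\to\infty$. A compact set is \emph{Kronecker} if every continuous function of modulus one on it is a uniform limit of functions $\xi_t$. The Gaussian flow $\cT^\sigma$ determined by a continuous Kronecker measure is called \emph{Gaussian-Kronecker}. It is weakly mixing and rigid, it has simple spectrum, and
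\begin{equation}\label{gag}
I(\cT^\sigma)=-I(\sigma)\cup I(\sigma);
\end{equation}
see \cite{LPT} and \cite{FKL}. We call a subgroup $H\subset G$ \emph{realizable} if $-H\cup H$ is the group of self-similarities of a Gaussian-Kronecker flow. A set of reals is called \emph{independent} if it is linearly independent over $\Q$. Strengthening a result from \cite{FL}, Fr\k{a}czek, Ku\l aga and Lema\'nczyk found all countable realizable groups.

\begin{tw}[\cite{FKL}]\label{fkl}
A countable subgroup of $G$ is realizable if and only if it is independent.
\end{tw}

They asked whether a realizable group can be uncountable. Ryzhikov had asked whether any weakly mixing, non-mixing flow has uncountably many self-similarities; see \cite[Section 3]{Da}. Uncountable null groups $I(\cT)$ were obtained by Danilenko and Ryzhikov \cite{DR} for mixing flows. Danilenko \cite{Da} obtained them for a class of Gaussian flows, and conjectured that this class has non-mixing members. To our knowledge the two questions have remained open.

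We first remove countability from Theorem~\ref{fkl}. A group of the form $I(\kappa)$, where $\kappa$ is any probability measure on $G$, is called a \emph{group of quasi-invariance}. It is a Borel set, and it is a Polish group for the metric
\begin{equation}\label{metric}
|\log(g/h)|+\|\kappa_g-\kappa_h\|,
\end{equation}
where $\|\cdot\|$ is the total variation norm; see \cite{AN}, \cite{HMP}. This topology depends only on the group (Lemma~\ref{auto}). Density and neighbourhoods in the next theorem refer to it.

\begin{tw}\label{main}
A subgroup $H\subset G$ is realizable if and only if it is a group of quasi-invariance and there exist a countable dense subgroup $D\subset H$, a neighbourhood $U$ of $1$ in $D$ and a compact set $K\subset G$ such that:
\begin{itemize}
\item[(K1)] $SK$ is a Kronecker set for every finite $S\subset D$;
\item[(K2)] for every finite $E\subset U$ there is a non-empty finite $F\subset K$ with $|F\cap hF|\geq\frac12|F|$ for all $h\in E$.
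\end{itemize}
Moreover, every group of quasi-invariance contained in a realizable group is realizable.
\end{tw}

A countable $H$ is the group of quasi-invariance of an atomic measure, and its Polish topology is discrete, so $D=H$. Then (K1) forces independence. Conversely, if $H$ is independent, Kronecker's theorem allows us to take $U=K=\{1\}$. Thus Theorem~\ref{main} contains Theorem~\ref{fkl}.

The next result gives a positive answer to both questions above. Its proof also confirms Danilenko's conjecture (Remark~\ref{dan}).

\begin{tw}\label{large}
Let $H_0\subset G$ be a countable independent subgroup. For each $\alpha\in[0,1]$ there is a realizable group of packing dimension $\alpha$ containing $H_0$. There are also realizable groups $H',H''\supset H_0$ with $H'H''=G$. In particular, there is a rigid weakly mixing flow with simple spectrum and uncountably many self-similarities.
\end{tw}

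Packing dimension cannot be replaced by Hausdorff dimension. It is known that $\cT$ is mixing when $I(\cT)$ has positive Lebesgue measure; see \cite[Corollary 1.4]{DR}. Bourgain's theorem on multiplicative convolutions yields more.

\begin{tw}\label{small}
If $\cT$ is ergodic and $I(\cT)$ has positive Hausdorff dimension, then $\cT$ is mixing. In particular, all realizable groups have Hausdorff dimension zero.
\end{tw}

Every realizable group is an independent group of quasi-invariance. The simplest conceivable extension of Theorem~\ref{fkl} would be the converse of this statement. It fails, even for groups already realized by Gaussian flows.

\begin{tw}\label{counter}
There is a group of quasi-invariance $H\subset G$ such that:
\begin{itemize}
\item[(a)] $H$ is independent, and every Borel probability measure on $H$ is concentrated on a realizable subgroup of $H$;
\item[(b)] $-H\cup H$ is the group of self-similarities of an ergodic Gaussian flow;
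\item[(c)] every ergodic flow $\cT$ with $H\subset I(\cT)$ is mixing.
\end{itemize}
In particular, $H$ is not contained in any realizable group.
\end{tw}

The criterion in Theorem~\ref{main} is less explicit than independence: it takes the class of groups of quasi-invariance as given, and it asks for an auxiliary set $K$. Our last result shows that for prescribed compact sets of scales no simple test exists at all.

\begin{tw}\label{complex}
In the space of compact subsets of $G$, the family of sets contained in a realizable group is $\mathbf\Sigma^1_2$-complete. In particular, it is neither analytic nor coanalytic.
\end{tw}

By contrast, Theorem~\ref{fkl} says that a countable set lies in a realizable group exactly when the group it generates is independent.

\section{Notation and basic results}

Measures are positive and Borel, and they are finite unless stated otherwise. We write $\widehat\sigma(t)=\int\xi_t\,d\sigma$, and $\mu\wedge\nu$ for the largest measure dominated by both $\mu$ and $\nu$. The quantity
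\[
\|\mu\wedge\nu\|=\tfrac12\big(\|\mu\|+\|\nu\|-\|\mu-\nu\|\big)
=\inf_{\varphi\in C(G,[0,1])}\Big(\int\varphi\,d\mu+\int(1-\varphi)\,d\nu\Big)
\]
is upper semicontinuous for weak convergence, and $\|\mu-\nu\|$ is lower semicontinuous. Since $s\mapsto\mu_s$ is weakly continuous,
\begin{equation}\label{cauchy}
\text{if $s_n\to s$ in $G$ and $(\mu_{s_n})$ is Cauchy in norm, then $\|\mu_{s_n}-\mu_s\|\to0$.}
\end{equation}
For a countable subgroup $D\subset G$ put $\mu^D=\sum_{d\in D}p_d\mu_d$, with any positive weights $p_d$ of sum one. Then $D\subset I(\mu^D)$. Multiplicative convolution is denoted by $\nu\star\sigma=\int\sigma_s\,d\nu(s)$. Clearly
\begin{equation}\label{star}
\nu\star\sigma\equiv\sigma\quad\text{if $\nu$ is a probability measure concentrated on $I(\sigma)$.}
\end{equation}

Fix a sequence $(f_i)$ of continuous functions of modulus one on $G$ which is dense among all such functions for locally uniform convergence. Then $\sigma$ is Kronecker if and only if
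\begin{equation}\label{test}
\text{for all $i,n\geq1$ there is $t>n$ with $\textstyle\int|\xi_t-f_i|\,d\sigma<1/n$.}
\end{equation}
Equivalently, $\sigma$ is concentrated on the union of an increasing sequence of Kronecker sets; see \cite{LP}, \cite{FKL}. Kronecker measures are singular, and the property passes to absolutely continuous measures. Kronecker sets are independent, and their closed subsets are Kronecker. If $\sigma\ne0$ is Kronecker and $S\subset I(\sigma)$ is finite, then for $\sigma$-a.e.\ $x$ the set $Sx$ lies in a Kronecker set. Hence, as noted in \cite{FKL}, realizable groups are independent.

For an ergodic flow $\cT$, let $\sigma_\cT^+$ be the restriction to $G$ of its maximal spectral type on the functions of mean zero. This type is symmetric and has no atom at $0$. Also, the property $\widehat\sigma(t)\to0$ passes to absolutely continuous measures. Therefore
\begin{equation}\label{spec}
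\begin{gathered}
\{|s|:s\in I(\cT)\}\subset I(\sigma^+_\cT),\\
\text{and $\cT$ is mixing if $\widehat{\sigma^+_\cT}(t)\to0$ as $t\to\infty$.}
\end{gathered}
\end{equation}

The following automatic continuity argument is standard.

\begin{lm}\label{auto}
Let $H$ be a subgroup of $I(\sigma)$ with a Polish group topology finer than that of $G$. Then $\|\sigma_h-\sigma\|\to0$ as $h\to1$ in $H$.
\end{lm}

\begin{proof}
For $\vep>0$ the set $V=\{h\in H:\|\sigma_h-\sigma\|\leq\vep\}$ is closed. As $L^1(\sigma)$ is separable, countably many translates of $V$ cover $H$. By Baire's theorem $V$ has an interior point. So $VV^{-1}$ is a neighbourhood of $1$, and on it $\|\sigma_h-\sigma\|\leq2\vep$.
\end{proof}

We will use three further results. In the first one, Riesz products are regarded as $1$-periodic, locally finite measures on $\R$.

\begin{tw}[\cite{BM}, \cite{Pe}]\label{riesz}
Let $z_k,z'_k$ be complex numbers of modulus at most $1/2$. The Riesz products
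\[
\prod_{k\geq1}\big(1+\operatorname{Re}(z_k\xi_{4^k})\big)\quad\text{and}\quad\prod_{k\geq1}\big(1+\operatorname{Re}(z'_k\xi_{4^k})\big)
\]
are equivalent if $\sum|z_k-z_k'|^2<\infty$, and mutually singular otherwise.
\end{tw}

\begin{tw}[\cite{Bo}; in this form \cite{OSS}]\label{bourgain}
Let $\nu$ be a compactly supported probability measure on $G$ with $\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y)<\infty$ for some $s\in(0,1)$. If $p>1/s$ is an integer, then the Fourier transform of $\nu^{\star p}$ tends to zero at infinity.
\end{tw}

\begin{tw}[{\cite{BKL}, \cite[Proposition 3 and its proof]{GH}}]\label{tall}
Call a non-empty compact family $\cF\subset2^\N$ \emph{non-tall} if some infinite $N\subset\N$ has finite intersection with every member of $\cF$. The non-tall families form a $\mathbf\Sigma^1_2$-complete subset of the space of compact subsets of $2^\N$.
\end{tw}

\section{Auxiliary lemmas}

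The first lemma turns an inclusion $H\subset I(\rho)$ into an exact realization. As in \cite{FKL}, where the method is credited to K\"orner, the Kronecker property comes from Baire's theorem. Here the generic object is not the measure itself. It is a function which dilates the fibres of a fixed measure on a larger space.

\begin{lm}\label{inter}
Let $\rho$ and $\kappa$ be probability measures on $G$, possibly with atoms, and let $\rho$ be Kronecker. Then $I(\rho)\cap I(\kappa)$ is realizable.
\end{lm}

\begin{proof}
Let $Y=G\times[0,1]^\N$, with points $y=(y_0,y_1,\ldots)$. Let $P$ be the measure on $G\times Y$ obtained from $\rho\otimes\kappa\otimes\mathrm{Leb}^{\otimes\N}$ by the bijection
\[
(x,z,y_1,y_2,\ldots)\mapsto\big(x,(z/x,y_1,y_2,\ldots)\big).
\]
For measures on $G\times Y$, the subscript $s$ denotes the image under $(x,y)\mapsto(sx,y)$. Then $P_s$ corresponds to $\rho_s\otimes\kappa_s\otimes\mathrm{Leb}^{\otimes\N}$, so
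\begin{equation}\label{P}
P_s\equiv P\iff s\in I(\rho)\cap I(\kappa).
\end{equation}
The marginal of $P$ on $G$ is $\rho$. Its marginal $\lambda$ on $Y$ is continuous.

Let $\cC$ be the Polish space of Borel functions $c:Y\to G$, modulo $\lambda$, with convergence in measure. The set $\cC_0$ of functions which depend on finitely many coordinates and take finitely many values, all rational, is dense in $\cC$. Fix a countable algebra $\cA$ which generates the Borel sets of $Y$ and whose members depend on finitely many coordinates. For $c\in\cC$ and $B\in\cA$, let $\sigma^{c,B}$ be the image of $P|_{G\times B}$ under $(x,y)\mapsto c(y)x$. The map $(c,s)\mapsto\sigma^{c,B}_s$ is weakly continuous.

\emph{Step 1. For a generic $c$ the measure $\sigma^{c,Y}$ is Kronecker.}
Fix $i$ and $n$. The set of $c$ for which $\sigma^{c,Y}$ satisfies the condition in \eqref{test} is open. To prove density, let $c\in\cC_0$ take the values $q_1,\ldots,q_m$ on sets $Y_1,\ldots,Y_m$, and let $M$ be a common denominator of these values. Choose $\tau_l>0$ with
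\[
\int|\xi_{\tau_l}(x)-f_i(q_lx)|\,d\rho(x)<\frac1{mn},\qquad l=1,\ldots,m.
\]
Choose also $r_k\to\infty$ with $\xi_{r_k}\to1$ in $L^1(\rho)$. Put $t_k=Mr_k$, and $c_k=q_l+\tau_l/t_k$ on $Y_l$. Then $c_k\to c$, and for $y\in Y_l$
\[
\xi_{t_k}(c_k(y)x)=\xi_{r_k}(x)^{Mq_l}\,\xi_{\tau_l}(x).
\]
It follows that
\[
\lim_{k\to\infty}\int|\xi_{t_k}-f_i|\,d\sigma^{c_k,Y}
=\sum_{l=1}^m\int_{G\times Y_l}|\xi_{\tau_l}(x)-f_i(q_lx)|\,dP<\frac1n.
\]
So $c_k$ lies in our open set for large $k$.

\emph{Step 2. For a generic $c$,}
\begin{equation}\label{sing}
\sigma^{c,B}_s\perp\sigma^{c,Y\setminus B}\quad\text{for all $B\in\cA$ and all $s\in G$.}
\end{equation}
Fix $B$ and $n$. By upper semicontinuity and compactness, the set
\[
\big\{c\in\cC:\ \|\sigma^{c,B}_s\wedge\sigma^{c,Y\setminus B}\|<1/n\text{ for all }s\in[1/n,n]\big\}
\]
is open. Given $c\in\cC_0$, choose $j\geq1$ such that neither $c$ nor $B$ depends on $y_j$. Put $c'(y)=c(y)(1+\vep y_j1_B(y))$ with $\vep>0$. Under $P$, the coordinate $y_j$ is uniformly distributed and independent of $x$ and the other coordinates. Hence $\sigma^{c',B}$ is absolutely continuous with respect to Lebesgue measure, and so are all its dilates. On the other hand, $\sigma^{c',Y\setminus B}$ is dominated by a finite sum of dilates of $\rho$, so it is singular. Thus $c'$ lies in the open set, and $c'\to c$ as $\vep\to0$.

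\emph{Step 3.} Take $c$ with both generic properties and put $\sigma=\sigma^{c,Y}$. Let $Q$ be the image of $P$ under the bijection $(x,y)\mapsto(c(y)x,y)$. Its marginals are $\sigma$ and $\lambda$. The bijection commutes with dilations of $x$, so $Q_s\equiv Q$ if and only if $P_s\equiv P$.

Fix $s\in G$. By \eqref{sing} applied to $1$, $s$ and $1/s$, for each $B\in\cA$ we have
\[
\sigma^{c,B}+\sigma^{c,B}_s\ \perp\ \sigma^{c,Y\setminus B}+\sigma^{c,Y\setminus B}_s.
\]
So $G\times B$ coincides modulo $Q+Q_s$ with a Borel set of the form $X\times Y$. Since $\cA$ generates, the same is true of every Borel subset of $G\times Y$. Consequently $Q_s\equiv Q$ if and only if $\sigma_s\equiv\sigma$. By \eqref{P} we get $I(\sigma)=I(\rho)\cap I(\kappa)$.

The same observation shows that if $\sigma(\{x\})>0$, then $\{x\}\times Y$ is an atom of $Q$. This is impossible because $\lambda$ is continuous. So $\sigma$ is a continuous Kronecker measure, and \eqref{gag} applies.
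\end{proof}

The next lemma extracts a quasi-invariant measure from a uniform overlap of dilates. It uses a local form of the Alaoglu--Birkhoff minimal vector argument.

\begin{lm}\label{overlap}
Let $H$ be a group of quasi-invariance, $D\subset H$ a countable dense subgroup, and $U$ a neighbourhood of $1$ in $D$. Let $\mu$ be a probability measure on $G$ with $\|\mu\wedge\mu_h\|\geq1/2$ for all $h\in U$. Then there is a probability measure $\rho\ll\mu^D$ with $H\subset I(\rho)$.
\end{lm}

\begin{proof}
Put $\lambda=\mu^D$. The group $D$ acts on the real space $L^2(\lambda)$ by the isometries
\[
(\pi_dv)(x)=\Big(\frac{d\lambda_d}{d\lambda}(x)\Big)^{1/2}v(x/d),
\]
and $(\pi_dv)^2\lambda=(v^2\lambda)_d$. For $v=(d\mu/d\lambda)^{1/2}$ and $h\in U$ we have $\langle\pi_hv,v\rangle\geq\|\mu\wedge\mu_h\|\geq1/2$.

Choose a base $(V_n)$ of neighbourhoods of $1$ in $D$ with $V_1\subset U$ and $V_{n+1}V_{n+1}\subset V_n$. Let $W_n$ be the closed convex hull of $\{\pi_hv:h\in V_n\}$, and let $w_n$ be its element of least norm. The numbers $m_n=\|w_n\|_2$ increase to some $m\leq1$. For $k\geq n$ the parallelogram law gives $\|w_k-w_n\|_2^2\leq2(m_k^2-m_n^2)$. Hence $w_n$ converges to some $w\in\bigcap_nW_n$ of norm $m$. We have $w\neq0$, since $\langle w,v\rangle\geq1/2$.

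If $h\in V_{n+1}$, then both $w$ and $\pi_hw$ lie in $W_n$. Therefore
\[
\|\pi_hw-w\|_2^2\leq4(m^2-m_n^2).
\]
Thus the probability measure $\eta=m^{-2}w^2\lambda$ satisfies $\|\eta_h-\eta\|\to0$ as $h\to1$ in $D$.

Put $\rho=\eta^D\ll\lambda$. Given $h\in H$, choose $d_n\in D$ converging to $h$ in $H$. The sequence $(\eta_{d_n})$ is Cauchy in norm, so $\eta_h\ll\rho$ by \eqref{cauchy}. Hence $\rho_h\ll\rho$ for every $h\in H$. As $H$ is a group, $H\subset I(\rho)$.
\end{proof}

We now fix the objects from which all our examples are built. Let $H_0\subset G$ be a countable independent subgroup, and write it as an increasing union of finite sets $S_n$. Let $\theta>1$ be transcendental over the field $\Q(H_0)$. All roots of $\theta$ are also transcendental over this field, so the group
\[
D_0=\{h\theta^q:\ h\in H_0,\ q\in\Z[1/4]\}
\]
is independent.

Define integers $1=u_1<u_2<\cdots$ inductively. Given $u_n$, Kronecker's theorem provides $t_{n,1},\ldots,t_{n,n}>n$ such that
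\begin{equation}\label{approx}
|\xi_{t_{n,i}}-f_i|<1/n,\qquad i=1,\ldots,n,
\end{equation}
at the finitely many points $h\theta^q$ with $h\in S_n$ and $q\in4^{-u_n}\Z\cap[-n,n]$. Take $u_{n+1}\geq u_n+2n$ so large that \eqref{approx} holds on the whole set
\[
X_n=\{h\theta^{q+y}:\ h\in S_n,\ q\in4^{-u_n}\Z\cap[-n,n],\ |y|\leq4^{n-u_{n+1}}\}.
\]
Put
\[
B_n=(u_n,u_{n+1}]\cap\Z,\qquad Z_n=\{x\in\R:\ \dist(x,4^{-u_n}\Z)\leq4^{-u_{n+1}}\}.
\]
By \emph{digits} of $x$ we mean numbers $\omega_k\in\{0,1,2,3\}$ with $x\in\Z+\sum_{k\geq1}\omega_k4^{-k}$. If they vanish on $B_n$, then $x\in Z_n$.

\begin{lm}\label{gaps}
For every infinite $N\subset\N$ there is a Kronecker probability measure $\rho$ such that $H_0\subset I(\rho)$, and $\theta^x\in I(\rho)$ whenever $x\in Z_n$ for all but finitely many $n\in N$.
\end{lm}

\begin{proof}
Write $N=\{n_1<n_2<\cdots\}$, $\delta_j=4^{-u_{n_j}}$ and $\beta_j=4^{-u_{n_j+1}}$. Then $\beta_j\in\delta_{j+1}\Z$ and $\beta_{j+1}\leq\beta_j/16$. Let $\zeta_1,\zeta_2,\ldots$ be independent random variables, with $\zeta_j$ uniformly distributed on $\delta_{j+1}\Z\cap[0,4^{j-1}\beta_j)$. Let $\mu$ be the law of $\theta^{\zeta_1+\zeta_2+\cdots}$, and put $\rho=\mu^{D_0}$. Then $H_0\subset D_0\subset I(\rho)$.

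For every $j$ we have
\[
\sum_{i<j}\zeta_i\in\delta_j\Z,\qquad 0\leq\sum_{i\geq j}\zeta_i\leq4^j\beta_j\leq4^{n_j}\beta_j.
\]
Hence, for each $d\in D_0$, we have $\mu_d(X_{n_j})=1$ for all large $j$. So $\rho(X_{n_j})\to1$, and $\rho$ is Kronecker by \eqref{approx} and \eqref{test}.

Let $x\in Z_{n_j}$ for all large $j$. For these $j$ choose $q_j\in\delta_j\Z$ with $|x-q_j|\leq\beta_j$. The number $q_{j+1}-q_j$ lies in $\delta_{j+1}\Z$ and has modulus at most $2\beta_j$. Adding it to $\zeta_j$ changes the law of $\zeta_j$ by at most $4^{2-j}$ in norm. By independence,
\[
\|\mu_{\theta^{q_{j+1}}}-\mu_{\theta^{q_j}}\|\leq4^{2-j}.
\]
Now \eqref{cauchy} gives $\mu_{\theta^x}\ll\rho$, and therefore $\rho_{\theta^x}\ll\rho$. The same argument applies to $-x$.
\end{proof}

\begin{uw}\label{dan}
Take $H_0=\{1\}$ and $N=2\N$. The measure $\rho$ is continuous, because $\zeta_j$ is uniform on at least $4^{j-1}$ points. The group $I(\rho)$ contains $\theta^x$ whenever the digits of $x$ vanish on all $B_{2n}$, so it is uncountable. Thus $\cT^\rho$ already answers the two questions from the introduction.

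The class of $\rho$ is invariant under multiplication by $\theta$, and $\rho$ is $D_0$-ergodic by Kolmogorov's zero-one law. The group $I(\rho)$ is a proper Borel subgroup of $G$, hence meager. So the rigid flow $\cT^\rho$ belongs to the class in \cite[Proposition 1.1]{Da}. This proves the conjecture made in \cite[Section 3]{Da}.
\end{uw}

For $a=(a_k)\in[0,1]^\N$ put
\[
L(a)=\Big\{x\in\R:\ \sum_{k\geq1}a_k\sin^2(4^k\pi x)<\infty\Big\},\qquad H(a)=H_0\,\theta^{L(a)},
\]
and let $b_n(a)=\min\{a_k:u_n\leq k<u_{n+1}\}$. Groups like $L(a)$ are classical \cite{HMP}. Exponential images of Riesz products were used to produce self-similar Gaussian flows in \cite{Da}.

\begin{lm}\label{family}
The set $H(a)$ is a group of quasi-invariance, and
\begin{equation}\label{bad}
\sum_{n:\,x\notin Z_n}b_n(a)<\infty\quad\text{for every }x\in L(a).
\end{equation}
If $\limsup_nb_n(a)>0$, then $H(a)$ is realizable.
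\end{lm}

\begin{proof}
Let $R$ be the Riesz product with $z_k=\frac12\sqrt{a_k}$. Its translate by $x$ has coefficients $z_k'=z_k\xi_{4^k}(-x)$, and $|z_k-z_k'|^2=a_k\sin^2(4^k\pi x)$. By Theorem~\ref{riesz}, this translate is equivalent to $R$ if $x\in L(a)$, and singular to $R$ otherwise. Let $\kappa$ be a probability measure equivalent to the image of $R$ under $x\mapsto\theta^x$. It follows that $I(\kappa^{H_0})=H(a)$.

Suppose that $\dist(4^kx,\Z)<1/8$ for all $u_n\leq k<u_{n+1}$. Then the distance is multiplied by $4$ at each of these steps. So
\[
4^{u_{n+1}-u_n}\dist(4^{u_n}x,\Z)=\dist(4^{u_{n+1}}x,\Z)\leq1/2,
\]
and $x\in Z_n$. Thus each $n$ with $x\notin Z_n$ contributes at least $b_n(a)\sin^2(\pi/8)$ to the series defining $L(a)$. This proves \eqref{bad}.

If $b_n(a)\geq\vep>0$ on an infinite set $N$, then \eqref{bad} gives $H(a)\subset I(\rho)$ for the measure $\rho$ of Lemma~\ref{gaps}. Now apply Lemma~\ref{inter}.
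\end{proof}

Our last lemma supplies the obstruction used in Theorems~\ref{counter} and~\ref{complex}. Put $g_j=\exp(4^{-j})$.

\begin{lm}\label{decay}
Let $\sigma$ be a probability measure on $G$, let $t_i\to\infty$, and put $j_i=\lfloor\log_4t_i\rfloor$. Suppose that, for every fixed $r\geq1$,
\[
\|\sigma_{g_{j_i+r}}-\sigma\|\to0\quad\text{as }i\to\infty.
\]
Then $\widehat\sigma(t_i)\to0$.
\end{lm}

\begin{proof}
Fix integers $r\geq2$ and $M\geq1$. Put $J=[4^{-r},4^r]$, $h_i=g_{j_i+2r}$ and $\gamma_i=4^{-j_i-2r}t_i$. For $x\in J$ we have $4^{-3r}\leq\gamma_ix\leq1/4$. Uniformly in $x\in J$ and $0\leq m<M$,
\[
t_ih_i^mx=t_ix+m\gamma_ix+o(1).
\]
Since $\|\sigma_{h_i^m}-\sigma\|\leq m\|\sigma_{h_i}-\sigma\|\to0$, we obtain
\begin{align*}
|\widehat\sigma(t_i)|&=\Big|\frac1M\sum_{m=0}^{M-1}\widehat\sigma(t_ih_i^m)\Big|+o(1)\\
&\leq\sigma(G\setminus J)+\sup_{x\in J}\Big|\frac1M\sum_{m=0}^{M-1}\xi_m(\gamma_ix)\Big|+o(1)
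\leq\sigma(G\setminus J)+\frac{4^{3r}}M+o(1).
\end{align*}
Let $i$, then $M$, and then $r$ tend to infinity.
\end{proof}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
The last assertion follows from \eqref{gag} and Lemma~\ref{inter}.

Suppose that $H$ is a group of quasi-invariance satisfying (K1) and (K2). Exhaust $U$ by an increasing sequence of finite sets $E_n$, and take the corresponding sets $F_n\subset K$. The uniform probability measure on $F_n$ is within distance $1$ in norm of its dilate by any $h\in E_n$. Let $\mu$ be a weak limit point of these measures. It is concentrated on $K$, and $\|\mu\wedge\mu_h\|\geq1/2$ for all $h\in U$. By (K1), the measure $\mu^D$ is Kronecker. Lemma~\ref{overlap} yields a Kronecker measure $\rho$ with $H\subset I(\rho)$. By Lemma~\ref{inter}, $H$ is realizable.

Conversely, let $H=I(\sigma)$ for a continuous Kronecker probability measure $\sigma$. Let $D=\{d_1,d_2,\ldots\}$ be any countable dense subgroup of $H$. Take Kronecker sets $K_1\subset K_2\subset\cdots\subset G$ with $\sigma(K_j)\to1$. Since $\sigma_{d_i}\equiv\sigma$, there are indices $j_i$ with $\sigma(d_i^{-1}K_{j_i})>1-2^{-i}/10$. The compact set $K=\bigcap_id_i^{-1}K_{j_i}$ satisfies (K1), and $\sigma(K)\geq9/10$. Put
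\[
\mu=\sigma|_K,\qquad U=\{h\in D:\|\sigma_h-\sigma\|<1/10\}.
\]
For $h\in U$ we have $\|\mu_h-\mu\|\leq3/10$, and hence $\|\mu\wedge\mu_h\|\geq3/4$.

To prove (K2) we pass to level sets, as in Namioka's proof of the F\o lner condition. Let $E\subset U$ be finite. As $D$ is abelian, there is a non-empty finite $\Phi\subset D$ with $|\Phi\cap h\Phi|\geq\frac34|\Phi|$ for all $h\in E$. Put $\lambda=\sum_{g\in\Phi}\mu_{1/g}$. For $g\in\Phi$, let $w_g:G\to[0,1]$ be a version of $d\mu_{1/g}/d\lambda$ which vanishes off $g^{-1}K$. For $y\in G$ and $r\in[0,1]$ define
\[
F(y,r)=\{gy:\ g\in\Phi,\ w_g(y)>r\}\subset K.
\]
Then $\iint|F(y,r)|\,dr\,d\lambda(y)=|\Phi|\,\|\mu\|\in(0,|\Phi|]$, while for $h\in E$
\begin{align*}
\iint|F(y,r)\cap hF(y,r)|\,dr\,d\lambda(y)&=\sum_{g\in\Phi\cap h\Phi}\int\min(w_g,w_{g/h})\,d\lambda\\
&=|\Phi\cap h\Phi|\,\|\mu\wedge\mu_h\|\geq\tfrac9{16}|\Phi|.
\end{align*}
Sample points $(y_i,r_i)$ independently from the normalized measure $\lambda\otimes\mathrm{Leb}$. Since $\lambda$ is continuous, the sets $\Phi y_i$ are almost surely pairwise disjoint. By the strong law of large numbers, almost surely the set $F=\bigcup_{i\leq n}F(y_i,r_i)$ is as required in (K2) for all large $n$.
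\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $\sigma=\sigma^+_\cT$. By \eqref{spec}, the Borel group $I(\sigma)$ has positive Hausdorff dimension. By Frostman's lemma it carries a measure $\nu$ as in Theorem~\ref{bourgain}. For large $p$, the measure $\nu'=\nu^{\star p}$ is concentrated on $I(\sigma)$ and its Fourier transform vanishes at infinity. By dominated convergence,
\[
\widehat{\nu'\star\sigma}(t)=\int\widehat{\nu'}(tx)\,d\sigma(x)\to0.
\]
Now \eqref{star} gives $\widehat\sigma(t)\to0$, so $\cT$ is mixing. Gaussian-Kronecker flows are rigid, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
We use the following estimate twice. If $l<m\leq m'$ and the digits of $x$ vanish on $(l,m']$, then
\begin{equation}\label{zero}
\sum_{l\leq k<m}\sin^2(4^k\pi x)\leq\pi^2\sum_{k<m}16^{k-m'}\leq16^{m-m'}.
\end{equation}

Let $a'$ be the indicator of the union of the intervals $[u_n,u_{n+1})$ with $n\equiv0\pmod4$. Define $a''$ in the same way with $n\equiv2\pmod4$. By Lemma~\ref{family}, the groups $H'=H(a')$ and $H''=H(a'')$ are realizable.

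Given $x\in\R$ with digits $\omega_k$, let $x''$ be the sum of $\omega_k4^{-k}$ over all $k\in B_n$ with $n\equiv0,1\pmod 4$. Put $x'=x-x''$. For $n\equiv0\pmod4$ the digits of $x'$ vanish on $(u_n,u_{n+2}]$. Since $u_{n+2}-u_{n+1}\geq n$, estimate \eqref{zero} gives $x'\in L(a')$. Similarly $x''\in L(a'')$. Thus $L(a')+L(a'')=\R$, and $H'H''=G$. The product inequality \cite[Theorem 8.10]{Ma} and Theorem~\ref{small} now give
\[
1\leq\dim_{\rm H}\big(L(a')\times L(a'')\big)\leq\dim_{\rm P}L(a')+\dim_{\rm H}L(a'')=\dim_{\rm P}L(a').
\]
As $\dim_{\rm P}H(a)=\dim_{\rm P}L(a)$ for every $a$, this settles the case $\alpha=1$. For $\alpha=0$ take $H_0$, which is realizable by Theorem~\ref{main}.

Let $0<\alpha<1$. Put $v_j=u_{n_j}$ and $m_j=\lceil(1-\alpha)v_j\rceil$, where $n_j$ increases so fast that
\[
m_j+j<v_j,\qquad u_{n_j+1}\leq m_{j+1},\qquad v_j/v_{j+1}\to0.
\]
The sets of integers $A=\bigcup_j[m_j,v_j)$ and $A^\ast=\bigcup_j(m_j+j,v_j]$ both have upper density $\alpha$. Let $a$ be the indicator of $\N\setminus A$. Then $b_{n_j}(a)=1$, so $H(a)$ is realizable.

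By \eqref{zero}, the group $L(a)$ contains all $x\in[0,1]$ whose digits vanish off $A^\ast$. The packing dimension of this set is the upper density of $A^\ast$; see \cite[Chapter 2]{BP}. Conversely, let $x\in L(a)$. For all large $k\notin A$ we have $\dist(4^kx,\Z)<1/16$, and so $\omega_{k+1}=\omega_{k+2}$. Hence $L(a)$ is a countable union of sets, each of which can be covered, for every $m$, by $O(4^{|A\cap[1,m]|})$ intervals of length $4^{-m}$. Therefore $\dim_{\rm P}L(a)=\alpha$.
\end{proof}

In the remaining proofs we take $H_0=\{1\}$ and $\theta=e$.

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $a_k=1/n$ for $u_n\leq k<u_{n+1}$, and let $H=H(a)$. With $R$ and $\kappa$ as in the proof of Lemma~\ref{family}, we have $H=I(\kappa)$.

(a) Let $\nu$ be a probability measure on $L(a)$. By \eqref{bad}, the function $\psi=\sum_nn^{-1}1_{\R\setminus Z_n}$ is finite on $L(a)$. For every $M>0$,
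\[
\sum_nn^{-1}\nu(\{\psi\leq M\}\setminus Z_n)\leq M.
\]
The harmonic series diverges, so $\liminf_n\nu(\R\setminus Z_n)\leq\nu(\{\psi>M\})$. Letting $M\to\infty$, we see that this lower limit is zero. Choose an infinite $N$ with $\sum_{n\in N}\nu(\R\setminus Z_n)<\infty$, and take $\rho$ from Lemma~\ref{gaps}. By the Borel--Cantelli lemma, $e^x\in I(\rho)\cap H$ for $\nu$-a.e.\ $x$. This group is realizable by Lemma~\ref{inter}. In particular, every finite subset of $H$ lies in a realizable group, so $H$ is independent.

(b) Let $0\leq\varphi\in C_c^\infty(\R)$, and let $\kappa^\varphi$ be the image of $\varphi R$ under the exponential map. If $c_m$ are the Fourier coefficients of $R$, then
\[
\widehat{\kappa^\varphi}(t)=\sum_{m\in\Z}c_m\int\varphi(x)e^{2\pi i(te^x+mx)}\,dx.
\]
Let $|t|\geq1$. By van der Corput's second derivative estimate, each integral is $O(|t|^{-1/2})$, uniformly in $m$. For a suitable $C=C(\varphi)$ and $|m|>C|t|$, two integrations by parts give the bound $O(m^{-2})$. Moreover $|c_m|\le 1$, and since $a_k\to0$,
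\[
\sum_{|m|\leq4^p}|c_m|\leq\prod_{k\leq p}\big(1+\tfrac12\sqrt{a_k}\big)=4^{o(p)}.
\]
Hence $\widehat{\kappa^\varphi}(t)=O(|t|^{-1/3})$, and so $\widehat{\kappa^\varphi}\in L^4(\R)$.

Let $\widetilde\kappa$ be the symmetrization of $\kappa$. As $\varphi$ is arbitrary, $\kappa$ is continuous and the additive convolution $\widetilde\kappa\ast\widetilde\kappa$ is absolutely continuous. On the other hand $\sum a_k=\infty$, so $\kappa$ is singular by Theorem~\ref{riesz} with $z_k'=0$. The maximal spectral type of the ergodic Gaussian flow $\cT^\kappa$ is $\sum_{p\geq1}\widetilde\kappa^{\ast p}/p!$ \cite{CFS}, and its singular part is therefore $\widetilde\kappa$. Every self-similarity preserves the class of this part, so $I(\cT^\kappa)\subset-H\cup H$. The opposite inclusion holds because Gaussian flows are reversible and equivalent measures give isomorphic Gaussian flows.

(c) The formula
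\[
|x-y|+\Big(\sum_ka_k\sin^2\big(4^k\pi(x-y)\big)\Big)^{1/2}
\]
defines an invariant metric on $L(a)$. The map $x\mapsto\big(x,(\frac12\sqrt{a_k}(\xi_{4^k}(x)-1))_k\big)$ is an isometry onto a closed subset of $\R\times\ell^2$. So this metric makes $L(a)$, and hence $H$, a Polish group. In this group $g_j\to1$, because
\[
\sum_ka_k\sin^2(4^{k-j}\pi)\leq\pi^2\sum_{k<j}a_k16^{k-j}\to0.
\]
Let $\cT$ be ergodic with $H\subset I(\cT)$, and let $\sigma$ be $\sigma^+_\cT$ normalized. By \eqref{spec} and Lemma~\ref{auto}, $\|\sigma_{g_j}-\sigma\|\to0$. Thus Lemma~\ref{decay} applies to every sequence $t_i\to\infty$, and $\cT$ is mixing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
A compact set $C$ lies in a realizable group if and only if there is a continuous Kronecker probability measure $\sigma$ such that $\sigma_h\equiv\sigma$ for all $h\in C$. Such measures form a Borel set, and equivalence of measures is a Borel relation. So the family is $\mathbf\Sigma^1_2$.

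For $n\geq1$ put $J_n=B_{2n-1}\cup B_{2n}\cup B_{2n+1}$. For $A\subset\N$ put $J_A=\bigcup_{n\in A}J_n$ and
\[
C_A=\Big\{\exp\Big(\sum_{k\in J_A}\omega_k4^{-k}\Big):\ \omega\in\{0,1,2,3\}^\N\Big\}.
\]
The number in braces depends continuously on $(A,\omega)$. Hence, for a non-empty compact $\cF\subset2^\N$, the set $C_\cF=\bigcup_{A\in\cF}C_A$ is compact and depends continuously on $\cF$. By Theorem~\ref{tall}, it suffices to show that $C_\cF$ lies in a realizable group if and only if $\cF$ is non-tall.

Suppose that an infinite set $N$ meets every $A\in\cF$ in a finite set. If $n\notin A$, then $B_{2n}\cap J_A=\emptyset$, so $\log C_A\subset Z_{2n}$. Lemma~\ref{gaps}, applied to $2N$, gives a Kronecker measure $\rho$ with $C_\cF\subset I(\rho)$. This group is realizable by Lemma~\ref{inter} with $\kappa=\rho$.

Conversely, let $C_\cF\subset I(\sigma)$ for a Kronecker probability measure $\sigma$. Choose $t_i\to\infty$ with $\xi_{t_i}\to1$ in measure $\sigma$, and put $j_i=\lfloor\log_4t_i\rfloor$. The intervals $J_n$ and $J_{n+1}$ overlap in $B_{2n+1}$, whose length tends to infinity. So, for large $i$, we can choose $n_i\to\infty$ such that $j_i\in J_{n_i}$ and the distance from $j_i$ to both ends of $J_{n_i}$ tends to infinity. We claim that the set $N$ of all $n_i$ meets every $A\in\cF$ in a finite set.

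If not, then after passing to a subsequence all $n_i$ lie in one $A\in\cF$. Let $\nu$ be the probability measure on $C_A$ given by independent uniformly distributed digits. For $n\in A$, the sum $\sum_{k\in J_n}\omega_k4^{-k}$ is uniformly distributed on $4^{-u_{2n+2}}\Z\cap[0,4^{-u_{2n-1}})$ and is independent of the other digits. Hence the measure $\sigma'=\nu\star\sigma$ satisfies
\[
\|\sigma'_{g_j}-\sigma'\|\leq\|\nu_{g_j}-\nu\|\leq2\cdot4^{u_{2n-1}-j}\qquad(j\in J_n,\ n\in A).
\]
Lemma~\ref{decay} now gives $\widehat{\sigma'}(t_i)\to0$. But $\sigma'\equiv\sigma$ by \eqref{star}, so $\widehat{\sigma'}(t_i)\to1$. This contradiction proves the claim.
\end{proof}

\noindent\textbf{Question.}
Is every realizable group contained in a realizable group which is a $\sigma$-compact subset of $G$?

\begin{thebibliography}{99}

\bibitem{AN} J. Aaronson, M. Nadkarni, \emph{$L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations}, Proc. London Math. Soc. (3) 55 (1987), 538--570.

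\bibitem{BKL} H. Becker, S. Kahane, A. Louveau, \emph{Some complete $\Sigma^1_2$ sets in harmonic analysis}, Trans. Amer. Math. Soc. 339 (1993), 323--336.

\bibitem{BP} C. J. Bishop, Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.

\bibitem{BM} G. Brown, W. Moran, \emph{On orthogonality of Riesz products}, Proc. Cambridge Philos. Soc. 76 (1974), 173--181.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{Da} A. I. Danilenko, \emph{Flows with uncountable but meager group of self-similarities}, arXiv:1108.2496.

\bibitem{DR} A. I. Danilenko, V. V. Ryzhikov, \emph{On self-similarities of ergodic flows}, Proc. London Math. Soc. (3) 104 (2012), 431--454; arXiv:1011.0343.

\bibitem{FKL} K. Fr\k{a}czek, J. Ku\l aga, M. Lema\'nczyk, \emph{On the self-similarity problem for Gaussian-Kronecker flows}, arXiv:1201.5733.

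\bibitem{FL} K. Fr\k{a}czek, M. Lema\'nczyk, \emph{On the self-similarity problem for ergodic flows}, Proc. London Math. Soc. (3) 99 (2009), 658--696.

\bibitem{GH} J. Greb\'{\i}k, M. Hru\v{s}\'ak, \emph{No minimal tall Borel ideal in the Kat\v{e}tov order}, Fund. Math. 248 (2020), 135--145; arXiv:1708.05322.

\bibitem{HMP} B. Host, J.-F. M\'ela, F. Parreau, \emph{Non singular transformations and spectral analysis of measures}, Bull. Soc. Math. France 119 (1991), 33--90.

\bibitem{LP} M. Lema\'nczyk, F. Parreau, \emph{On the disjointness problem for Gaussian automorphisms}, Proc. Amer. Math. Soc. 127 (1999), 2073--2081.

\bibitem{LPT} M. Lema\'nczyk, F. Parreau, J.-P. Thouvenot, \emph{Gaussian automorphisms whose ergodic self-joinings are Gaussian}, Fund. Math. 164 (2000), 253--293.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

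\bibitem{OSS} T. Orponen, N. de Saxc\'e, P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.

\bibitem{Pe} J. Peyri\`ere, \emph{\'Etude de quelques propri\'et\'es des produits de Riesz}, Ann. Inst. Fourier 25 (1975), no. 2, 127--169.

\end{thebibliography}

\end{document}
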